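\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\E}{\mathsf{E}}

\begin{document}
\title{Hierarchical Caching:\\ The Case of Arbitrary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study a content delivery tree in which every node may hold a cache and serve users. With caches at inner nodes, constant gap results were known for two symmetric layers. First, we carry the random-request cutset bound of Lim, Wang, and Gastpar over to trees. Then, we give a strategy in which all links draw on a single sequence of coded multicast messages. Together they characterize the region of achievable cache sizes and link rates to within a factor of $5$, for every depth, shape, and allocation of memory and users, with no additive term. If the caches on each path hold at most half of the library, the caches need no enlargement, and all links are simultaneously within a factor of $20$ of their individual optima. In general, enlarging the caches by a factor of $1+\epsilon$ brings all links within a factor of $O(\epsilon^{-1}\log^2(2/\epsilon))$. Finally, we show that a factor of order $1/\epsilon$ is unavoidable, and that the absence of tension between layers, proved by Karamchandani, Niesen, Maddah-Ali, and Diggavi for two layers, fails for three.
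\end{abstract}

\section{Introduction}
Consider a server that holds $N$ files and reaches its users through a tree of relays. Every relay has a cache, which is filled before the requests are known. Once they are known, each relay computes messages for its children from its cache and from the message of its parent. A cache therefore affects every link above it, and it has to serve all of them with the same content. Which combinations of cache sizes and link rates are possible? Can one code be nearly optimal on all links at once, however deep the tree is?

Two extreme strategies show the difficulty. If the relays only forward, the server can run the coded caching scheme of Maddah-Ali and Niesen~\cite{MN14} on the caches at the leaves, but the inner caches are wasted. If every relay decodes all files requested below it, the inner caches are used, but the leaf caches do nothing for the upper links. For two symmetric layers, Karamchandani, Niesen, Maddah-Ali, and Diggavi~\cite{KNMD16} proved that a mixture of these strategies is optimal up to a multiplicative and an additive constant. To our knowledge, no gap independent of the network has been established for more layers, or for irregular trees with inner caches.

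We obtain such a gap for all trees. Our starting point is the converse of Lim, Wang, and Gastpar~\cite{LWG16} for a single shared link. They let a group of caches cooperate and treat the requests as random side information, independent of the cache contents. For uniform requests, the rate is then at least the expected number of distinct requested files times the fraction of the library that the group cannot store. On a tree, this argument applies to every connected group of caches below a link (Theorem~\ref{thm:outer}). It says that a link of small rate cannot have many users below it who share little memory.

Our main contribution is to show that this condition is also sufficient, up to a constant. The server forms one sequence of coded multicast messages for the whole tree. Each link carries an initial part of the sequence, and the requests left over are served individually. One assignment of requests to caches keeps the leftover small on every link, so no loss accumulates from layer to layer (Theorem~\ref{thm:inner}). This gives a gap of $5$ for the joint region of cache sizes and rates (Theorem~\ref{thm:gap}), and gaps in the rates with no or little extra memory (Theorems~\ref{thm:same} and~\ref{thm:eps}). Theorem~\ref{thm:tension} shows that the extra memory cannot always be dispensed with.

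Section~\ref{sec:setup} gives the model and the main results, and Section~\ref{sec:layered} applies them to the framework of~\cite{KNMD16}. Sections~\ref{sec:converse} and~\ref{sec:inner} prove the converse and inner bounds. Section~\ref{sec:num} works out an example, and Section~\ref{sec:conc} concludes. The gap calculations are in the appendix.

\subsection{Previous results}
For a single shared link, the gap of $12$ in~\cite{MN14} was reduced in a series of papers, including~\cite{LWG16}, to $2.00884$ in~\cite{YMA19}. That model has been extended to unequal caches~\cite{WLTL15} and to caches shared by several users~\cite{HKD17,PUE20}. Trees with caches only at the leaves were treated in~\cite{MN15}, from which we take the idea of forwarding only the coded sums that are needed downstream. The closest work is~\cite{KNMD16}. Further schemes and bounds for hierarchical networks appear in~\cite{ZWX18,THM18}. Our proofs also use the shifting technique of approximation algorithms~\cite{HM85} and the conditionally independent copies of Zhang and Yeung~\cite{ZY98}.

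\subsection{Notation}
We write $[1:N]=\{1,\ldots,N\}$ and $(x)^+=\max(x,0)$. For numbers $a_u$ indexed by nodes, $a(S)=\sum_{u\in S}a_u$. The tree has its root $0$ at the top, $\Vc$ is the set of the other nodes, and $\pi(v)$ is the parent of $v$. Link $v$ goes from $\pi(v)$ to $v$. The nodes on the path from $v$ down to $u$, both included, form the set $[v,u]$. A \emph{subtree} is any nonempty connected subset of $\Vc$, and $\Sc_v$ is the family of subtrees whose top node is $v$. A subtree is \emph{under} $v$ if its top node is $v$ or a descendant of $v$.

\section{Problem Setup and Main Results}\label{sec:setup}
The root holds a library $W=(W_1,\ldots,W_N)$ of independent files, each consisting of $F$ uniform bits. Node $v\in\Vc$ has $n_v\ge0$ users, each of whom requests one file. The request vector $d$ is unknown during placement and known to all nodes during delivery. A code consists of
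\begin{itemize}
\item \emph{cache encoders}, which store a function $Z_v$ of $W$ at each node $v\in\Vc$;
\item \emph{link encoders}, which send on link $v$ a function $X_v(d)$ of $(X_{\pi(v)}(d),Z_{\pi(v)},d)$, or of $(W,d)$ if $\pi(v)=0$; and
\item \emph{decoders}, which estimate the files requested at $v$ from $(X_v(d),Z_v,d)$.
\end{itemize}

A tuple $(M,R)=(M_v,R_v)_{v\in\Vc}$ is \emph{achievable} if there is a sequence of codes, with $F\to\infty$, such that $Z_v$ has at most $M_vF+o(F)$ bits and, for every $d$, the message $X_v(d)$ has at most $R_vF+o(F)$ bits and the error probability vanishes. The set $\Rc^\star$ of achievable tuples is closed, and it is convex by memory sharing, that is, by running different codes on different parts of the files. Both properties also hold for the tuples achievable with \emph{uncoded placement}, where each $Z_v$ is a subset of the library bits.

We also consider \emph{average rates}. Here the length of $X_v(d)$ may depend on $d$, and only its mean under independent uniform requests is constrained. Throughout, $\mu_v=M_v/N$.

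\subsection{Converse Bounds}
For each link, define
\begin{equation}\label{eq:L}
L_v=L_v(M)=\max_{S\in\Sc_v}\ \min\{n(S),N\}\,\bigl(1-\mu(S)\bigr)^+ .
\end{equation}
The following bound is a direct adaptation of~\cite[Corollary~1]{LWG16}.

\begin{theorem}[Tree lower bound]\label{thm:outer}
Every achievable tuple satisfies $R_v\ge L_v(M)$ for all $v\in\Vc$. Average rates satisfy $R_v\ge(1-1/e)L_v(M)$.
\end{theorem}

We denote by $\Rc_{\sf out}$ the set of nonnegative tuples with $R_v\ge L_v(M)$ for all $v$.

\subsection{Inner Bounds}
Section~\ref{sec:inner} establishes the next theorem and its corollary. All achievability results in this section use uncoded placement.

\begin{theorem}[General inner bound]\label{thm:inner}
Let $q_v\ge0$ for $v\in\Vc$. Let $\Vc_0$ be a set of nodes that contains the root and every ancestor of each of its members. For $v\notin\Vc_0$, let $\rho_v\ge0$ be nonincreasing along downward paths. Then the cache sizes $Nq_v$ and the rates
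\begin{equation}\label{eq:inner}
R_v=\begin{cases}
N,& v\in\Vc_0,\\
\rho_v+\max_{S\in\Sc_v}\bigl(n(S)-\rho_v\,q(S)\bigr)^+,& v\notin\Vc_0,
\end{cases}
\end{equation}
are achievable.
\end{theorem}

The following form is easier to compare with the lower bound.

\begin{corollary}[Inner bound from user counts]\label{cor:inner}
Let $q_v,b_v\ge0$, and let $\theta_v\in[0,1]$ be nonincreasing along downward paths. Suppose that, for every $v$ with $b_v<N$ and every subtree $S$ under $v$,
\begin{equation}\label{eq:count}
n(S)\le b_v\bigl(\theta_v\,q(S)+1-\theta_v\bigr).
\end{equation}
Then the cache sizes $Nq_v$ and the rates $b_v$ are achievable.
\end{corollary}

Our main result combines this corollary with storing complete copies of parts of the library at inner nodes.

\begin{theorem}[Multiplicative gap]\label{thm:gap}
For every tree, every $N$, and all $(n_v)$ and $(M_v)$, the cache sizes $5M_v$ and the rates $4.91\,L_v(M)$ are achievable. In particular,
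\[
5\,\Rc_{\sf out}\subseteq\Rc^\star\subseteq\Rc_{\sf out}.
\]
\end{theorem}

Theorem~\ref{thm:gap} scales the caches as well as the rates. The next two theorems remove or reduce the scaling of the caches.

\begin{theorem}[Gap without extra memory]\label{thm:same}
Let $g\in(0,1]$, and suppose that the cache sizes on every downward path sum to at most $(1-g)N$. Then the cache sizes $M_v$ and the rates $(2/g+4/g^2)L_v(M)$ are achievable. For $g=1/2$ the factor is $20$.
\end{theorem}

\begin{theorem}[Gap with little extra memory]\label{thm:eps}
For every network and every $\epsilon\in(0,1]$, the cache sizes $(1+\epsilon)M_v$ and the rates
\[
\frac{39}{\epsilon}\ln^2\Bigl(1+\frac2\epsilon\Bigr)L_v(M)
\]
are achievable.
\end{theorem}

These three theorems are proved in the appendix.

\begin{remark}
By Theorem~\ref{thm:outer}, the same comparisons hold against average rates, with the rate factors multiplied by $e/(e-1)$. In Theorem~\ref{thm:gap} the rate factor becomes less than $7.8$.
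\end{remark}

\begin{remark}
The placements in Theorems~\ref{thm:gap}--\ref{thm:eps} do not depend on $(n_v)$. One placement therefore meets the guarantee for every number and location of users.
\end{remark}

\section{New Results for the Framework of Karamchandani et al.}\label{sec:layered}
In a \emph{layered network} of depth $D$, the server reaches $K_1$ nodes of layer $1$ over a shared link of rate $R_1$. For $j\in[2:D]$, each node of layer $j-1$ reaches $K_j$ nodes of layer $j$ over a shared link of rate $R_j$. A node of layer $j$ has cache size $M_j$, and the nodes of layer $D$ are the users. The model of~\cite{KNMD16} is the case $D=2$.

A shared link is equivalent to a tree link into an added node without a cache, whose outgoing links are unconstrained. Indeed, the added node can repeat its input, and conversely each of its children can compute its outputs from that input. A node of layer $i$ has $U_i=K_{i+1}\cdots K_D$ users at or below it, with $U_D=1$. Reaching $n$ users takes at least $\lceil n/U_i\rceil$ nodes of layer $i$, and the first $n$ users in depth-first order attain this in all layers. Hence~\eqref{eq:L} becomes
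\begin{equation}\label{eq:layered}
L_j=\max_{1\le n\le\min\{N,K_jU_j\}}\ n\Bigl(1-\sum_{i=j}^D\frac{M_i}{N}\Bigl\lceil\frac{n}{U_i}\Bigr\rceil\Bigr)^+ .
\end{equation}

\begin{corollary}[Any number of layers]
In a layered network, every code has $R_j\ge L_j$ for all $j$. With caches $5M_j$, the rates $4.91L_j$ are simultaneously achievable. If $\sum_jM_j\le N/2$, the rates $20L_j$ are simultaneously achievable with the original caches.
\end{corollary}

For $D=2$, it is shown in~\cite{KNMD16} that there is no tension between the layers: for all cache sizes, both rates can be simultaneously minimized up to a multiplicative and an additive constant. This statement does not extend to $D=3$.

\begin{theorem}[Tension among three layers]\label{thm:tension}
For integers $K\ge2$ and $m\ge1$, let $N=8Km$, $(K_1,K_2,K_3)=(1,K,m)$, and $(M_1,M_2,M_3)=(N/2,N/2,0)$. Then $L_1=0$ and $L_2=m/2$. One code has $R_1=0$, and another has $R_2\le m$. However, every code satisfies
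\begin{equation}\label{eq:tension}
R_1>m(8K)^{-K}\qquad\text{or}\qquad R_2\ge Km/4,
\end{equation}
even if the caches are enlarged by a factor $1+\epsilon$ with $0\le\epsilon\le1/(8K)$.
\end{theorem}

\begin{remark}
Given constants $c_1,c_2>0$, take $K>4(c_1+1)$ and $m\ge c_2(8K)^K$. Then~\eqref{eq:tension} excludes every code with $R_1\le c_2$ and $R_2\le c_1m+c_2$. So an extension of the result of~\cite{KNMD16} to deeper networks must restrict the cache sizes, as in Theorem~\ref{thm:same}, or enlarge them, as in Theorem~\ref{thm:eps}.
\end{remark}

\begin{remark}
For $\epsilon\le1/16$, take $K=\lfloor1/(8\epsilon)\rfloor$. By~\eqref{eq:tension}, the rate factor in Theorem~\ref{thm:eps} cannot be less than $K/2$. Its dependence on $\epsilon$ is thus optimal up to the squared logarithm.
\end{remark}

\section{Proof of Converse Bounds}\label{sec:converse}
We first prove Theorem~\ref{thm:outer}. Fix $v$ and $S\in\Sc_v$. Let $Z_S$ be the caches in $S$, and let $A(d)$ be the set of files requested in $S$. For a fixed $d$, all messages received in $S$ are functions of $(X_v(d),Z_S)$. Fano's inequality and the chain rule give
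\begin{align*}
H(X_v(d))&\ge H\bigl((W_i)_{i\in A(d)}\,\big|\,Z_S\bigr)-o(F)\\
&\ge\sum_{i\in A(d)}H(W_i|Z_S,W_{i+1},\ldots,W_N)-o(F).
\end{align*}
As in~\cite{LWG16}, we average over a random $d$, on which the individual terms of the sum do not depend. If every file belongs to $A(d)$ with probability $p$, then
\[
R_vF\ge p\,H(W|Z_S)-o(F)\ge pN\bigl(1-\mu(S)\bigr)F-o(F).
\]
For the first claim, let $A(d)$ be a uniformly random set of $\min\{n(S),N\}$ files, so that $pN=\min\{n(S),N\}$. For independent uniform requests, $p=1-(1-1/N)^{n(S)}$. This is concave and nondecreasing in $n(S)$, and at least $1-1/e$ at $n(S)=N$. Hence $pN\ge(1-1/e)\min\{n(S),N\}$, which proves Theorem~\ref{thm:outer}.

We turn to Theorem~\ref{thm:tension}. The values of $L_1$ and $L_2$ follow from~\eqref{eq:layered}. For $R_1=0$, store the first half of each file in layer $1$ and the second half at every node of layer $2$. For $R_2\le m$, run the scheme of~\cite{MN14} on the caches of layer $2$ and deliver $m$ times, with layer $1$ forwarding. Each delivery has rate at most $1$.

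To prove~\eqref{eq:tension}, group the files into $J=8K$ blocks $B_1,\ldots,B_J$ of $m$ files each. We use only the requests $d\in[1:J]^K$ in which the users of the $i$th node of layer $2$ ask for block $B_{d_i}$. Entropies are measured in units of $mF$ bits, and terms that vanish as $F\to\infty$ are omitted. Assume that $R_1\le mJ^{-K}$.

Let $Y$ consist of the cache of layer $1$ and the messages on the first link for all $J^K$ requests. Then
\[
H(Y)\le(1+\epsilon)J/2+1 .
\]
For every $d$, the message $X(d)$ on the second link is a function of $Y$. Let $Z_i$ be the cache of the $i$th node of layer $2$. Since the users have no memory, $(X(d),Z_i)$ determines $B_{d_i}$, and so $(Y,Z_i)$ determines $W$. Therefore
\begin{equation}\label{eq:small}
I(Y;Z_i)\le H(Y)+H(Z_i)-J\le\epsilon J+1\le2,
\qquad H(W|Z_i)\ge(1-\epsilon)J/2 .
\end{equation}

Draw pairs $(W^{(i)},Z^{(i)})$, $i\in[1:K]$, conditionally independently given $Y$, so that $(Y,W^{(i)},Z^{(i)})$ has the law of $(Y,W,Z_i)$. This coupling does not depend on $d$. The block $B^{(i)}_{d_i}$ of $W^{(i)}$ is still determined by $(X(d),Z^{(i)})$. With $G_i=(Z^{(j)},B^{(j)}_{d_j})_{j<i}$, the chain rule gives
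\begin{equation}\label{eq:chain}
\frac{R_2}{m}\ge I(X(d);G_{K+1})\ge\sum_{i=1}^K H\bigl(B^{(i)}_{d_i}\,\big|\,Z^{(i)},G_i\bigr).
\end{equation}
By data processing, conditional independence, and~\eqref{eq:small},
\[
I\bigl(W^{(i)};G_i\,\big|\,Z^{(i)}\bigr)\le I(Y;G_i)
\le\sum_{j<i}I\bigl(Y;Z^{(j)},B^{(j)}_{d_j}\bigr)\le3(i-1).
\]
Now average~\eqref{eq:chain} over a uniform $d$. Since $G_i$ does not depend on $d_i$, averaging the $i$th term over $d_i$ gives at least $H(W^{(i)}|Z^{(i)},G_i)/J$. Thus
\[
\frac{R_2}{m}\ge\sum_{i=1}^K\Bigl(\frac{1-\epsilon}{2}-\frac{3(i-1)}{8K}\Bigr)
\ge\frac K2-\frac1{16}-\frac{3(K-1)}{16}\ge\frac K4 ,
\]
which proves Theorem~\ref{thm:tension}.

\section{Proof of Inner Bounds}\label{sec:inner}
We first prove Theorem~\ref{thm:inner}. By closedness, we may assume that $q_v=k_v/P$ for integers $k_v\ge0$ and $P\ge2$.

\medskip\noindent{\bf Splitting of files and caches.}
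Split each file into $Q$ equal packets, and give node $v$ a set of $k_v$ \emph{virtual caches}. Add dummy virtual caches until their total number $\kappa$ is a positive multiple of $P$, and put $\tau=\kappa/P$.

\medskip\noindent{\bf Cache encoding.}
We apply the placement of~\cite{MN14} to every packet. A packet $p$ is split into equal parts $p_T$, indexed by the $\tau$-subsets $T$ of $[1:\kappa]$, and virtual cache $i$ stores the parts with $i\in T$. This is a fraction $1/P$ of the library, so node $v$ uses memory at most $Nq_v$.

If one packet $p^{(i)}$ is chosen for each virtual cache $i$, the corresponding \emph{batch} consists of the sums
\[
\bigoplus_{i\in T}p^{(i)}_{T\setminus\{i\}},\qquad T\subseteq[1:\kappa],\quad |T|=\tau+1 .
\]
Its size is $(\kappa-\tau)/(\tau+1)\le P$ packets. The sums with $i\in T$ form the \emph{excerpt} for $i$, whose size is $\binom{\kappa-1}{\tau}/\binom{\kappa}{\tau}\le1$ packet. Virtual cache $i$ stores all terms of these sums other than its own, so it recovers $p^{(i)}$ from its excerpt.

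\medskip\noindent{\bf Assignment of requests.}
Fix $d$. A \emph{job} is a user together with one packet of the requested file, so there are $Qn_v$ jobs at node $v$. Every job has a label, initially $\infty$.

We process the nodes outside $\Vc_0$, children before parents. Node $v$ acts on the jobs at $v$ and its descendants. If $k_v=0$, it does nothing. Otherwise it performs steps $t=1,2,\ldots$, as long as some of these jobs have a label greater than $t$. In step $t$ it takes, among the jobs with label greater than $t$, the $k_v$ with the largest labels, or all of them if there are fewer. It changes their labels to $t$ and assigns their packets to distinct virtual caches of $v$ in batch $t$. A virtual cache with no assignment in batch $t$ gets an arbitrary packet. This defines batches $1,2,\ldots$ for the whole tree. An assignment stays in its batch even if an ancestor later changes the label of the job.

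Let $c_v(t)$, for integers $t\ge0$, be the number of jobs at or below $v$ whose label exceeds $t$ just after $v$ is processed. Each of the steps $1,\ldots,t$ reduces the number of labels exceeding $t$ by $k_v$, or to zero, because the largest labels are taken first. Later steps leave this number unchanged. Hence
\begin{equation}\label{eq:rec}
c_v(t)=\Bigl(Qn_v-k_vt+\sum_{u:\pi(u)=v}c_u(t)\Bigr)^+ .
\end{equation}
A member of $\Sc_v$ consists of $v$ and, for each child $u$, either nothing or a member of $\Sc_u$. Induction on~\eqref{eq:rec} therefore gives, for all $v\notin\Vc_0$ and all $t$ at once,
\begin{equation}\label{eq:left}
c_v(t)=\max_{S\in\Sc_v}\bigl(Q\,n(S)-t\,k(S)\bigr)^+ .
\end{equation}

\medskip\noindent{\bf Link encoding.}
The nodes of $\Vc_0$ receive the whole library. Every other node $v$ receives the first $t_v=\lceil\rho_vQ/P\rceil$ batches. Its parent can compute them if it is in $\Vc_0$. Otherwise the parent has received them, because $t_{\pi(v)}\ge t_v$.

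\medskip\noindent{\bf Decoding.}
Consider a job at node $u$. Walk up from $u$, starting with $u$ itself, to the first node $a$ that either belongs to $\Vc_0$, or leaves the job with a label $t\le t_a$ when it is processed.

If $a\in\Vc_0$, it sends the packet down to $u$. Otherwise, the label $t$ was given by some node $u'\in[a,u]$, which assigned the packet to one of its virtual caches in batch $t$. Node $a$ holds batch $t$ and sends the corresponding excerpt down to $u'$. Node $u'$ decodes the packet and sends it down to $u$.

In both cases the job adds at most one packet to each link $v\in[a,u]\setminus\{a\}$, and nothing to other links. By the choice of $a$, the job is counted in $c_v(t_v)$ for each such $v$. All jobs are thus served without error, and by~\eqref{eq:left} the rate of a link $v\notin\Vc_0$ is at most
\[
\frac{Pt_v+c_v(t_v)}{Q}\le\rho_v+\frac PQ+\max_{S\in\Sc_v}\bigl(n(S)-\rho_v\,q(S)\bigr)^+ .
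\]
Letting $Q\to\infty$ proves Theorem~\ref{thm:inner}.

\subsection{Proof of Corollary~\ref{cor:inner}}
Among $v$ and its ancestors in $\Vc$, let $a(v)$ be the lowest node at which $b$ is smallest. Let $\Vc_0$ consist of the root and the nodes with $b_{a(v)}\ge N$. This set contains the ancestors of its members, and its links have rate $N\le b_v$.

For $v\notin\Vc_0$, put $\rho_v=\theta_{a(v)}b_{a(v)}$. As $v$ moves down, $a(v)$ stays or moves down, and neither factor increases. So Theorem~\ref{thm:inner} applies. Every $S\in\Sc_v$ is under $a(v)$, and~\eqref{eq:count} at $a(v)$ gives
\[
n(S)-\rho_v\,q(S)\le(1-\theta_{a(v)})\,b_{a(v)} .
\]
The rate in~\eqref{eq:inner} is therefore at most $b_{a(v)}\le b_v$.

\section{Numerical Evaluations}\label{sec:num}
The maximum in~\eqref{eq:inner} needs no search over subtrees. As in~\eqref{eq:rec}, it equals $f_v(\rho_v)$, where
\[
f_v(\rho)=\Bigl(n_v-\rho q_v+\sum_{u:\pi(u)=v}f_u(\rho)\Bigr)^+ .
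\]

As an example, let $N=1000$ and take a tree with four levels. The root has one child, every node of levels $1$ to $3$ has ten children, and each of the $1000$ leaves has one user. Let $\mu_v=q_v=1/20$ at all nodes. From the leaves upward, $f_v(\rho)$ is the positive part of
\[
1-\frac{\rho}{20},\qquad 10-\frac{11\rho}{20},\qquad 100-\frac{111\rho}{20},\qquad 1000-\frac{1111\rho}{20}.
\]
We choose $\Vc_0=\{0\}$, with $\rho_v=2000/111$ on levels $1$ and $2$ and $\rho_v=0$ below. The table compares the resulting rates with the lower bound. It also shows a baseline in which each level stores a different twentieth of every file and delivery is uncoded.

\begin{center}
\begin{tabular}{lrrrr}
\hline
Link into level & 1 & 2 & 3 & 4\\
\hline
Lower bound (Theorem~\ref{thm:outer}) & 3.60 & 4.05 & 4.50 & 0.95\\
Inner bound (Theorem~\ref{thm:inner}) & 18.02 & 18.02 & 10 & 1\\
Uncoded delivery & 800 & 85 & 9 & 0.95\\
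\hline
\end{tabular}
\end{center}

The baseline is slightly better on the last two levels, because~\eqref{eq:inner} charges a full packet for a job even when part of it is stored nearby. On the top link, the baseline exceeds the lower bound by a factor of more than $200$.

\section{Concluding Remarks}\label{sec:conc}
The random-request cutset bound of~\cite{LWG16}, applied to one link at a time, describes the cache--rate region of every tree to within a factor of $5$. The depth does not enter the gap because all links use initial parts of the same sequence of batches, and the same cache contents decode every batch.

When the caches on a path can together hold the whole library and no extra memory is allowed, Theorem~\ref{thm:tension} shows that the links can compete for the cache contents. A constant gap in the rates alone would then require outer bounds that couple several links, and we have not obtained such a characterization. Our results also concern only worst case and uniform requests, in the limit of large files. Nonuniform popularity on deep trees remains open.

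\appendices
\section{Analysis of Multiplicative Gap Results}
The following lemma turns the lower bound into a bound on the number of users, of the kind required in~\eqref{eq:count}.

\begin{lemma}\label{lem:count}
Let $0<w<g$, and let $S$ be a subtree under $v$ with $\mu([v,u])\le1-g$ for all $u\in S$. If $L_v<(g-w)N$, then
\[
n(S)\le\frac{L_v}{g-w}\Bigl(1+\frac{\mu(S)}{w}\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
List $S$ in depth-first preorder as $u_1,u_2,\ldots$, and put $y_i=\sum_{j\le i}\mu_{u_j}$. Group the nodes by the value of $\lfloor y_i/w\rfloor$. This gives at most $1+\mu(S)/w$ groups of consecutive nodes.

For a group $u_a,\ldots,u_b$, let $S'=[v,u_a]\cup\{u_{a+1},\ldots,u_b\}$. For $a<i\le b$, the parent of $u_i$ is either in the group or precedes $u_a$. In the latter case it is an ancestor of $u_a$, because a node and its descendants are consecutive in preorder. Hence $S'\in\Sc_v$. Moreover,
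\[
\mu(S')\le1-g+(y_b-y_a)\le1-g+w .
\]
By~\eqref{eq:L}, $\min\{n(S'),N\}\le L_v/(g-w)<N$. So each group has at most $L_v/(g-w)$ users.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
We cut the tree into parts whose paths hold little memory. Fix $s>1$. Let $h(u)$ be the sum of $\mu$ over $u$ and its ancestors in $\Vc$, with $h(0)=0$. Draw $x$ uniformly from $[0,1)$, and let $\Gamma=\{(x+j)/s:j\in\mathbb{Z}\}$. Write $\gamma(y)$ for the smallest point of $\Gamma$ greater than $y$. For each $y$, the difference $\gamma(y)-y$ is uniform on $(0,1/s]$.

Call $u\in\Vc$ a \emph{replica} if the interval $(h(\pi(u)),h(u)]$ meets $\Gamma$. This has probability at most $s\mu_u$. A replica stores the whole library, and its incoming link is unused. Deleting these links splits the tree into components, each rooted at a node that holds the library. We apply Corollary~\ref{cor:inner} in each component, which gives an achievable tuple for every $x$. These tuples will be bounded, so their mean over $x$ is achievable by convexity and closedness.

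For $v\in\Vc$, put
\[
g_v=1-\bigl(\gamma(h(\pi(v)))-h(\pi(v))\bigr).
\]
This variable is uniform on $[1-1/s,1)$, and so
\begin{equation}\label{eq:moments}
\E\frac1{g_v}=s\ln\frac{s}{s-1},\qquad \E\frac1{g_v^2}=\frac{s}{s-1}.
\end{equation}
Within a component, $\gamma(h(u))$ has the same value $\bar\gamma>h(u)$ at all nodes $u$. Hence, on the non-root nodes of a component, $g_v=1-\bar\gamma+h(\pi(v))$ is nondecreasing downward. Also, for every $u$ at or below such a node $v$ in the same component,
\[
\mu([v,u])=h(u)-h(\pi(v))\le1-g_v .
\]

Now take $s=5/2$, and let $q_u=5\mu_u/2$ at the nodes that are not replicas. Put
\[
b_v=\frac53\Bigl(\frac1{g_v}+\frac1{g_v^2}\Bigr)L_v,\qquad \theta_v=\frac1{1+g_v}.
\]
Then $\theta_v$ is nonincreasing downward in each component. If $b_v<N$, then $L_v<3g_vN/5$, so Lemma~\ref{lem:count} applies with $g=g_v$ and $w=2g_v/5$. For every subtree $S$ under $v$ in the component, it gives
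\[
n(S)\le\frac{5L_v}{3g_v}\Bigl(1+\frac{q(S)}{g_v}\Bigr)=b_v\bigl(\theta_v\,q(S)+1-\theta_v\bigr).
\]
By Corollary~\ref{cor:inner}, the rates $b_v$ are achievable for this $x$.

It remains to average. The mean cache size at $u$ is at most $Ns\mu_u+5N\mu_u/2=5M_u$. By~\eqref{eq:moments}, the mean rate on link $v$ is at most
\[
\E b_v=\frac53\Bigl(\frac52\ln\frac53+\frac53\Bigr)L_v\le4.91\,L_v .
\]

\subsection{Proof of Theorem~\ref{thm:same}}
No replicas are needed. Take $q_v=\mu_v$, $b_v=(2/g+4/g^2)L_v$, and $\theta_v=2/(2+g)$. If $b_v<N$, then $L_v<gN/2$, and Lemma~\ref{lem:count} with $w=g/2$ gives
\[
n(S)\le\frac{2L_v}{g}\Bigl(1+\frac{2q(S)}{g}\Bigr)
\]
for every subtree $S$ under $v$. This is~\eqref{eq:count}, so Corollary~\ref{cor:inner} proves the claim.

\subsection{Proof of Theorem~\ref{thm:eps}}
We use the replicas from the proof of Theorem~\ref{thm:gap} with $s=1+\epsilon/2$, and let $q_u$ depend on $x$. Put
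\[
\Lambda=\ln\frac{s}{s-1}=\ln\Bigl(1+\frac2\epsilon\Bigr),\qquad
\alpha=\frac{\epsilon}{2s\Lambda},\qquad
\phi(y)=1-\frac1s+\gamma(y)-y ,
\]
and define
\[
\ell_u=\int_{h(\pi(u))}^{h(u)}\frac{dy}{\phi(y)},\qquad q_u=\alpha\ell_u .
\]
For each $y$, the variable $\phi(y)$ is uniform on $(1-1/s,1]$, so $\E\ell_u=s\Lambda\mu_u$. The mean cache size at $u$ is thus at most $(s+\alpha s\Lambda)M_u=(1+\epsilon)M_u$.

Fix $x$, a non-root node $v$ of a component, and a subtree $S$ under $v$ in that component. Draw each node $u$ as a segment, with coordinate $y$ running from $h(\pi(u))$ to $h(u)$, attached to the lower end of its parent's segment. Place the users of $u$ at the lower end of its segment. Measure length by $dy/\phi(y)$, so that the segment of $u$ has length $\ell_u$. A depth-first walk around the segments of $S$ has length $2\ell(S)$ and passes all users of $S$. Cut it into at most $1+4\ell(S)$ arcs of length at most $1/2$.

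Consider an arc that passes some user, and let $y$ be the coordinate of its topmost point. In the component, $\phi(y')=1-1/s+\bar\gamma-y'$ decreases with $y'$. The arc therefore covers pieces of segments whose coordinate lengths sum to at most $\phi(y)/2$. Let $S'\in\Sc_v$ be the union of the paths from $v$ to the nodes whose users lie on the arc. Since the arc is connected, the segments of $S'$ are covered by the arc and by the path leading to its topmost point. Hence
\[
1-\mu(S')\ge1-\bigl(y-h(\pi(v))\bigr)-\frac{\phi(y)}2
=(g_v+\bar\gamma-y)-\frac{\phi(y)}2\ge\frac{g_v}2 ,
\]
where the last step uses $\phi(y)\le g_v+\bar\gamma-y$ and $y\le\bar\gamma$.

If $2L_v/g_v<N$, it follows from~\eqref{eq:L} that each arc has at most $2L_v/g_v$ users, and so
\[
n(S)\le\frac{2L_v}{g_v}\Bigl(1+\frac{4q(S)}{\alpha}\Bigr).
\]
Thus Corollary~\ref{cor:inner} applies with $b_v=(2+8/\alpha)L_v/g_v$ and $\theta_v=4/(4+\alpha)$. By~\eqref{eq:moments}, and since $s\le3/2$ and $\Lambda\ge1$,
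\[
\E b_v=\Bigl(2s\Lambda+\frac{16s^2\Lambda^2}{\epsilon}\Bigr)L_v\le\frac{39\Lambda^2}{\epsilon}L_v ,
\]
which proves Theorem~\ref{thm:eps}.

\end{document}
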